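# Bounding the Strangeness Enhancement needed to resolve the Muon Excess for Arbitrary Energy Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulated extensive air showers contain fewer muons than observed ones. Existing estimates of the strangeness enhancement needed to close this gap assume a functional form for its energy dependence. We remove this assumption. We first derive a sharp upper bound on the mean muon number, valid for any modification of hadronic particle production, with arbitrary species, spectra and energy dependence. We then solve the single-species strangeball cascade exactly for an arbitrary production probability. This solution reproduces the published fit to Conex simulations within 0.4%, with hadronic energy fractions of 0.73–0.77 in place of the unphysical 0.51–0.57.

We apply both results to the central value of the excess measured by the Pierre Auger Observatory at $10^{17.5}$ eV, with protons supplying at most half of the muons. In the exact solution, every non-decreasing probability starting above 1 TeV must reach 39% (EPOS-LHC) or 51% (QGSJetII-04) at LHC energy. The general bound, with conservative inputs, gives 12% and 16%. These limits weaken considerably within the experimental systematic uncertainty.

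## 1 Introduction

Several air shower experiments detect more muons than simulations predict for the mass composition inferred from the depth of the shower maximum $X_{\max}$ [1]. An efficient remedy for this muon puzzle is to raise the fraction $r$ of the projectile energy that stays in the hadronic cascade [2, 3], for instance by producing kaons in place of pions [4].

Manshanden, Sigl and Garzelli [5] studied this option with their strangeball model. They concluded that about 40% of the interactions at Tevatron and LHC energies must be strangeballs, which raises $r$ by 5–9%. This result has two limitations.

- Their analytic model, built on the equal energy sharing of the Heitler-Matthews model [6], matches simulations only with unphysical parameters.
- Their conclusion on collider energies depends on a three-parameter ansatz for the energy dependence. Without the ansatz it does not follow from the muon fluctuations, as we show in appendix A.

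Later studies also treat specific families of modifications. Ohashi, Fedynitch and Menjo [7] find that a strangeness enhancement starting at $10^6$–$10^7$ GeV describes the data. They show that kaon-to-pion measurements with a precision of 10.8% at LHCb and 8.4% at FASER would test their viable parameter space. Ostapchenko and Sigl [8] vary the mechanisms in QGSJET-III within accelerator constraints and gain at most 10% more muons. The Pierre Auger Collaboration [9] infers an increase of $r$ in the first interaction and finds that the cascade must amplify it by a factor of 2.8–4.6.

Here we ask how many muons any modification of a given strength can produce. The answer is an inequality, eq. (3.5), of which we know no earlier statement. Its ingredients are established. The muon weighting of secondaries appears in refs. [8, 10], muon genealogy in ref. [11], and following a single line of descent is a standard tool for fragmentation processes [12]. Unequal energy sharing was added to the Heitler-Matthews model in ref. [13]. That an excess at low energy points to effects at the LHC was argued qualitatively in ref. [1], and ref. [5] suggested using underground muon data.

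Section 2 defines the model and section 3 derives the bound. Section 4 gives the exact solution. We apply both to Auger data in section 5, turn to the LHC in section 6, and conclude in section 7. No new simulations are used: all numbers follow from the equations and from published values.

## 2 The Strangeball Model and its Generalization

In a strangeball interaction all secondary pions and kaons are interchanged [5]. If this happens with probability $p(E)$ at projectile energy $E$, the hadronic energy fraction becomes

$$r'(E)=[1-p(E)]\,r_{\rm SM}+p(E)\,r_{\rm sb}, \tag{2.1}$$

where $r_{\rm SM}$ and $r_{\rm sb}$ refer to standard and strangeball interactions. We allow any function $0\le p(E)\le1$ that vanishes below some energy $E_{\min}$.

More generally, we compare a baseline model with any modified model (primed) that agrees with it below $E_{\min}$. A state $s$ specifies a particle's species, energy $E$ and direction, and where it next collides or decays. We call a state *terminal* if it is a muon, a neutrino, a hadron reaching the ground, or a hadron with $E<E_{\min}$.

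Let $N(s)$ be the mean signal generated by $s$. This can be any additive observable, such as the muon number or the muon density at a given distance from the axis. Let $M(s,ds')$ be the mean number of non-electromagnetic secondaries in $ds'$. For non-terminal $s$,

$$N(s)=\int M(s,ds')\,N(s'),\qquad N'(s)=\int M'(s,ds')\,N'(s'), \tag{2.2}$$

while $N'=N$ on terminal states. We neglect photoproduced muons and the rest energy of the target. We take $N>0$ on non-terminal states, every line of descent to be finite, and the distribution of the first interaction point to be unchanged.

Two numbers characterize a modified interaction:

$$r'(s)=\int M'(s,ds')\,\frac{E(s')}{E(s)}\le1,\qquad 1+g(s)=\int M'(s,ds')\,\frac{N(s')}{N(s)}. \tag{2.3}$$

Thus $g$ is the relative gain when this one interaction is modified and the rest of the shower is not. For $N\propto E^\beta$, the quantity $1+g$ is the moment $\langle\sum_i x_i^\beta\rangle$ of the secondary energy fractions used in refs. [8, 10]. Neither number requires the simulation of a modified shower.

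We combine them into a *strength*

$$\theta(s)=\frac{\ln(1+g)}{\ln(1+g)-\ln r'}\quad\text{for }g>0,\qquad \theta(s)=0\quad\text{otherwise}. \tag{2.4}$$

It lies in $[0,1]$, and

$$(1+g)^{1-\Theta}\,r'^{\,\Theta}\le1\qquad\text{for all }\Theta\in[\theta(s),1]. \tag{2.5}$$

If the modification only rescales the hadronic spectra, then $1+g=r'/r$ and hence $r'=r^{1-\theta}$. The strength therefore measures how much of the leakage into the electromagnetic component is removed. If $1<1+g\le r'/r$, eq. (2.4) gives

$$r'/r\ \ge\ r^{-\theta}. \tag{2.6}$$

## 3 The Impact of Arbitrary Modifications on the Muon Number

### 3.1 Method

We want to bound the gain $G=N'/N$. Let $\Theta(E)\le1$ be any non-decreasing function with $\Theta(E(s))\ge\theta(s)$ for all $s$. The strength itself need not be monotonic. We write $y(s)=N(s)/E(s)$ for the baseline yield per unit energy.

We follow one line of descent $s_0,s_1,\dots,s_\tau$ from the primary to a terminal state. At each step a secondary is chosen in proportion either to its baseline signal or to its energy:

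$$Q(s,ds')=\frac{M'(s,ds')\,N(s')}{[1+g(s)]\,N(s)},\qquad P(s,ds')=\frac{M'(s,ds')\,E(s')}{r'(s)\,E(s)}. \tag{3.1}$$

By eq. (2.3) both are probability distributions. For a mixture of primaries, $s_0$ is chosen by the same two rules, and $y_0$ denotes the total baseline signal divided by the total energy.

Dividing the second of eqs. (2.2) by $N(s)$ gives $G(s)=[1+g(s)]\int Q(s,ds')\,G(s')$, with $G=1$ on terminal states. Iteration yields

$$G=\Big\langle\prod_{k<\tau}[1+g(s_k)]\Big\rangle_Q. \tag{3.2}$$

Define $h=(1+g)/r'$. Then eq. (2.5) reads $1+g(s_k)\le h(s_k)^{\Theta(E_k)}$.

For $0\le u<1$, let $\tau_u$ be the first step at which the line is terminal or has $\Theta(E_k)\le u$. The energy never increases along the line, so for $k<\tau$ the conditions $k<\tau_u$ and $u<\Theta(E_k)$ are equivalent. Therefore

$$\prod_{k<\tau}[1+g(s_k)]\le\exp\int_0^1\ln B_u\,du,\qquad B_u\equiv\prod_{k<\tau_u}h(s_k). \tag{3.3}$$

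From eq. (3.1) we have $h(s)\,Q(s,ds')=P(s,ds')\,y(s')/y(s)$. The ratios of $y$ cancel in pairs along the line, leaving

$$C_u\equiv\langle B_u\rangle_Q=\frac{\langle y(s_{\tau_u})\rangle_P}{y_0}. \tag{3.4}$$

Finally, Jensen's inequality in the variable $u$ gives, for each line,

$$\exp\int_0^1\ln\frac{B_u}{C_u}\,du\le\int_0^1\frac{B_u}{C_u}\,du .$$

The $Q$-average of the right-hand side is 1. Together with eqs. (3.2) and (3.3) this proves

$$\boxed{\ \ln G\le\int_0^1\ln C_u\,du\ } \tag{3.5}$$

Physically, $C_u$ is the gain of a shower that loses no energy to the electromagnetic component until step $\tau_u$. The derivation assumes no scaling and no spectral shape. It covers leading particles, decays, and the different action of the swap on nucleon, pion and kaon projectiles.

The bound cannot be improved in general. Take a Heitler-Matthews cascade with $r'(E)=r^{1-\Theta(E)}$. Eq. (3.3) is then an equality. All lines pass through the same energies, so $B_u=C_u$, and eq. (3.5) is an equality for every non-decreasing $\Theta$.

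### 3.2 Results

**Bounded strength.** A constant $\Theta$ gives $\tau_u=\tau$ for $u<\Theta$, and $C_u=1$ otherwise. Hence

$$G\le C^{\,\Theta},\qquad C\equiv\langle y(s_\tau)\rangle_P/y_0. \tag{3.6}$$

If the observable is the invisible energy, energy conservation gives $y\le1$. The invisible fraction $f$ of the primary energy then obeys the parameter-free relation

$$f'\le f^{\,1-\Theta}. \tag{3.7}$$

**Separation at the LHC energy.** We set $E_{\rm LHC}=10^{17}$ eV, corresponding to $\sqrt s=13.7$ TeV. Let $\Theta_L$ be the supremum of $\theta(s)$ over $E\le E_{\rm LHC}$. Consider an intermediate model that is modified only above $E_{\rm LHC}$, and call its gain $G_\uparrow$.

We apply eq. (3.6) with this intermediate model as the baseline. Above $E_{\rm LHC}$ we now have $g=0$. At lower energies $N$ is unchanged, and so is $g$. The distribution $P$ is the same as before, while $y_0$ becomes $G_\uparrow y_0$. Thus $G/G_\uparrow\le(C/G_\uparrow)^{\Theta_L}$, or

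$$G\le G_\uparrow^{\,1-\Theta_L}\,C^{\,\Theta_L}. \tag{3.8}$$

The right-hand side increases with $G_\uparrow$ and $C$, so upper limits may be inserted for both.

**Energy-resolved form.** Let $y_p(E)$ be the baseline yield of a primary proton, and define $1-\beta(E)=-d\ln y_p/d\ln E$. Take a proton of energy $E_0$ and set $\Theta=0$ below $E_{\min}$. For $u<\Theta(E_0)$, let $E_u$ be the energy at which $\Theta$ crosses $u$, and put $\Omega=\sup_u\langle y(s_{\tau_u})\rangle_P/y_p(E_u)$. Then

$$\ln C_u\le\ln\Omega+\int_{E_u}^{E_0}(1-\beta)\,d\ln E .$$

Inserting this in eq. (3.5) and exchanging the integrals gives

$$\ln G\le\Theta(E_0)\ln\Omega+\int_{E_{\min}}^{E_0}\Theta(E)\,[1-\beta(E)]\,d\ln E. \tag{3.9}$$

The factor $\Omega$ accounts for secondaries landing some way below $E_u$. It can be bounded explicitly for one species with a scaling spectrum that the modification only rescales. The baseline spectrum then satisfies $\int x^\beta dn=1$ and $\int x\,dn=r$.

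Suppose this spectrum consists of a quasi-elastic peak of weight $d$ at $x=1$ and a remainder whose energy flow is log-concave in $\ln x$. Only the remainder can cross $E_u$, and it has $\langle x^{\beta-1}\rangle_P=(1-d)/(r-d)$. A log-concave density has a non-decreasing hazard rate, so the part of a step that lies beyond $E_u$ is stochastically smaller than a full step. Hence

$$\Omega\le\frac{1-d}{r-d}\le\frac1{r^2}\qquad\text{for }d\le\frac r{1+r}\approx0.44. \tag{3.10}$$

## 4 A Continuous-Spectrum Extension to the Heitler-Matthews Model

For sharper numbers we now adopt the description underlying the analytic model of ref. [5]. All long-lived hadrons count as one species, and strangeballs rescale their spectrum by $1+\epsilon=r_{\rm sb}/r_{\rm SM}$. We drop the assumption of equal energy sharing.

### 4.1 Derivation

Write $\ell=\ln E$. We have $g=\epsilon p$, and $Q$ does not depend on $p$. Let $F_\ell(t)$ be the $Q$-probability that the next hadron has $\ell'<t$. The cascade equation is

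$$G(\ell)=[1+\epsilon p(\ell)]\,J(\ell),\qquad J(\ell)\equiv\int G(\ell')\,dF_\ell(\ell'). \tag{4.1}$$

No ansatz for $F_\ell$ is needed, because it is fixed by the response to sharp thresholds. Let $p=1$ for $\ell\ge t$ and $p=0$ below. For $\ell\ge t$, the fit to Conex simulations in ref. [5] has the form

$$G_t(\ell)=(1+\epsilon)\,e^{\Lambda(\ell)-\Lambda(t)},\qquad\Lambda(\ell)\equiv\int_{\ell_{\min}}^{\ell}\kappa(\ell')\,d\ell', \tag{4.2}$$

with a slowly varying slope $\kappa$. We check in section 4.2 that the prefactor agrees with $r_{\rm sb}/r_{\rm SM}$. Inserting eq. (4.2) in eq. (4.1) and multiplying by $e^{\Lambda(t)}/(1+\epsilon)$ gives

$$e^{\Lambda(\ell)}=e^{\Lambda(t)}F_\ell(t)+(1+\epsilon)\int_{[t,\ell]}e^{\Lambda(\ell')}\,dF_\ell(\ell').$$

At $t=\ell$ this forces $F_\ell(\ell)=1$. Taking the differential in $t$ gives $\epsilon\,dF_\ell=\kappa F_\ell\,dt$. Therefore

$$F_\ell(t)=e^{-[\Lambda(\ell)-\Lambda(t)]/\epsilon},\qquad\ell_{\min}\le t\le\ell. \tag{4.3}$$

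We return to an arbitrary $p$. Since $G=1$ below $\ell_{\min}$,

$$J(\ell)=e^{-\Lambda(\ell)/\epsilon}\Big[1+\int_{\ell_{\min}}^{\ell}\frac{\kappa}{\epsilon}\,e^{\Lambda/\epsilon}\,G\,d\ell'\Big].$$

Differentiation yields $dJ/d\ell=(\kappa/\epsilon)(G-J)=\kappa pJ$, with $J(\ell_{\min})=1$. The exact solution is thus

$$\boxed{\ G(E_0)=[1+\epsilon\,p(E_0)]\,\exp\int_{E_{\min}}^{E_0}\kappa(E)\,p(E)\,d\ln E\ } \tag{4.4}$$

For constant $\kappa$ and $N\propto E^\beta$ we have $dF=x^\beta dn$. Eq. (4.3) then corresponds to the spectrum $dn/dx=(\kappa/\epsilon)\,x^{\kappa/\epsilon-1-\beta}$, which extends up to $x=1$. Its first moment is

$$r_{\rm SM}=\frac{\kappa}{\kappa+\epsilon(1-\beta)}. \tag{4.5}$$

### 4.2 Parameter Estimation

Table 2 of ref. [5] lists fitted fractions, which we denote by $\tilde r_{\rm SM}$ and $\tilde r_{\rm sb}$, and a fitted multiplicity $n_{\rm mult}=n_{\rm scale}(E/{\rm GeV})^b$. Comparing their eq. (4.5) for a sharp threshold with our eq. (4.2) gives

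$$1+\epsilon=\sqrt{\frac{\tilde r_{\rm sb}}{\tilde r_{\rm SM}}},\quad\kappa=j\ln\frac{\tilde r_{\rm sb}}{\tilde r_{\rm SM}},\quad1-\beta=-j\ln\tilde r_{\rm SM},\quad j\equiv\frac{-b}{\ln(1-b)\,\ln n_{\rm mult}}. \tag{4.6}$$

**Table 1.** Parameters at $10^{17}$ eV. Generator values are the CRMC averages of ref. [5], and $\theta_{\rm sb}=1-\ln r_{\rm sb}/\ln r_{\rm SM}$ is computed from them. For Sibyll the fit uses version 2.3d and the generator values use 2.3c.

| | QGSJetII-04 | EPOS-LHC | Sibyll |
|---|---|---|---|
| $1-\beta$ | 0.076 | 0.072 | 0.071 |
| $\kappa$ | 0.0391 | 0.0396 | 0.0327 |
| $\theta_{\rm sb}(1-\beta)$ | 0.056 | 0.050 | 0.044 |
| $1+\epsilon$ from eq. (4.6) | 1.189 | 1.179 | 1.141 |
| $r_{\rm sb}/r_{\rm SM}$, generator | 1.200 | 1.180 | 1.147 |
| $r_{\rm SM}$ from eq. (4.5) | 0.731 | 0.755 | 0.766 |
| $r_{\rm SM}$, generator | 0.781 | 0.788 | 0.803 |
| $\tilde r_{\rm SM}$, fit of ref. [5] | 0.509 | 0.550 | 0.565 |

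Table 1 provides three checks, none of which involves a new free parameter.

1. The jump $1+\epsilon$ inferred from full showers agrees with the single-collision ratio within 1%.
2. The mismatch in $r_{\rm SM}$ falls from 0.24–0.27 to 0.03–0.05. Ref. [5] reports variations of up to 0.1 between energies and collision systems.
3. The slope $\kappa$ respects the asymptotic limit $\theta_{\rm sb}(1-\beta)$ of eq. (3.9) and reaches 70–80% of it.

Eq. (4.4) also explains why the fit of ref. [5] works. By the Euler integral for the hypergeometric function, their fitted gain equals $(1+\epsilon)^{p(E_0)}\exp\int\kappa p\,d\ln E$. This differs from eq. (4.4) by a factor of at most $\exp[\ln^2(1+\epsilon)/8]<1.004$. Their model counts the first interaction as half a generation, so the fit has to square the ratio $r_{\rm sb}/r_{\rm SM}$ and then compensate with a multiplicity of several thousand.

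### 4.3 Mass Dependence

We treat a nucleus as $A$ nucleons of energy $E_0/A$ and evaluate $p$ at the energy per nucleon. If nuclei of mass $A$ supply a share $w_A$ of the baseline muons,

$$G=\sum_Aw_A\,G(E_0/A). \tag{4.7}$$

We write $w$ for the proton share. At $E_0=10^{17.5}$ eV every nucleus with $A\ge4$ has $E_0/A<E_{\rm LHC}$, so only protons are affected by physics above the LHC energy.

Ref. [5] instead uses the total energy in the first nuclear collision, which adds a factor of at most $1+\epsilon/\sqrt A$. The gain of nuclei then still lies below the proton limit. Our results for $w=1$ therefore hold in either convention.

## 5 Application to Auger Data

The underground muon detector of the Pierre Auger Observatory [14] finds that at $10^{17.5}$ eV the simulated muon density must be multiplied by

$$R=1.38\pm0.04\,^{+0.21}_{-0.18}\ \ (\text{EPOS-LHC}),\qquad R=1.50\pm0.04\,^{+0.23}_{-0.20}\ \ (\text{QGSJetII-04}). \tag{5.1}$$

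We require $G\ge R$ and allow any onset $E_{\min}\ge1$ TeV, above the range of fixed-target data. Let $p_L$ be the supremum of $p(E)$ for $E\le E_{\rm LHC}$. For a non-decreasing probability, $p_L=p(E_{\rm LHC})$.

**Single-species cascade.** Eq. (4.4) increases with $p$ at every energy. At fixed $p_L$, the gain is therefore largest for $p=p_L$ between 1 TeV and $E_{\rm LHC}$ and $p=1$ above. With eq. (4.7),

$$R\le e^{\Lambda_Lp_L}\,\big[\,w\,G_p+(1-w)(1+\epsilon p_L)\,\big]. \tag{5.2}$$

Here $\Lambda_L$ is the integral of $\kappa$ over $\ln E$ from 1 TeV to $E_{\rm LHC}$, and $G_p$ is the proton gain for a sharp threshold at $E_{\rm LHC}$. Eq. (4.6) gives $\Lambda_L=0.456$ and $G_p=1.234$ for EPOS-LHC, and $\Lambda_L=0.479$ and $G_p=1.244$ for QGSJetII-04. The right-hand side is attained for protons, and within 0.5% for a mixture of protons and helium.

This step extrapolates the fit of ref. [5], which was tested for onsets above $10^{14}$ eV and at a zenith angle of $67^\circ$.

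**General cascade.** Eq. (3.8) needs neither the single-species description nor the extrapolation of $\kappa$ to low energy. It takes two numerical inputs.

(a) We take $C\le10$. The invisible energy is 10–20% of the shower energy [15], so for that observable the limit follows from $y\le1$. For the muon density it is an assumption, supported by the proportionality of muon number and invisible energy [15]. As a second estimate, $\beta\ge0.88$ [15] and eq. (3.10) give $C\le\Omega\,(E_0/1\,{\rm TeV})^{0.12}\approx7.5$.

(b) We assume that collisions above $E_{\rm LHC}$ raise the proton signal by at most 25%. This slightly exceeds the gain $G_p$ from turning all of them into strangeballs. It implies $G_\uparrow\le1+w/4$.

Input (a) alone already constrains every mechanism and every composition. For the central values of $R$, eq. (3.6) requires a strength of at least $\log_{10}R$ at some $\sqrt s\lesssim24$ TeV. This is 0.139 for EPOS-LHC and 0.176 for QGSJetII-04. With both inputs, eq. (3.8) gives

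$$\Theta_L\ \ge\ \frac{\ln[R/(1+w/4)]}{\ln[10/(1+w/4)]}. \tag{5.3}$$

To express this as a strangeball probability we assume $1+g\le r'/r$, which the first check of section 4.2 supports for protons. Eqs. (2.1) and (2.6), with the generator averages of table 1, then give

$$p_L\ge\frac{r_{\rm SM}^{-\Theta_L}-1}{r_{\rm sb}/r_{\rm SM}-1}. \tag{5.4}$$

**Table 2.** Lower limits, rounded down, for the central value of $R$ and for the lower end of its systematic range. The rows with $w=1$ need no information on the proton share. The value $w=1/2$ is a benchmark for a mixed composition, and smaller $w$ strengthens the limits.

| Baseline | $R$ | $w$ | $\Theta_L$, eq. (5.3) | $p_L$, eq. (5.4) | $p_L$, eq. (5.2) |
|---|---|---|---|---|---|
| EPOS-LHC | 1.38 | 1/2 | 0.093 | 0.12 | 0.39 |
| | 1.38 | 1 | 0.047 | 0.06 | 0.24 |
| | 1.20 | 1/2 | 0.029 | 0.03 | 0.13 |
| | 1.20 | 1 | 0 | 0 | 0 |
| QGSJetII-04 | 1.50 | 1/2 | 0.131 | 0.16 | 0.51 |
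| | 1.50 | 1 | 0.087 | 0.10 | 0.39 |
| | 1.30 | 1/2 | 0.066 | 0.08 | 0.26 |
| | 1.30 | 1 | 0.018 | 0.02 | 0.09 |

For the central values and $w\le1/2$, the single-species cascade requires $p_L\ge0.39$ and $p_L\ge0.51$. These correspond to increases of $r$ by at least 7% and 10%. The value of about 40%, found in ref. [5] for one family of functions, thus becomes a lower limit for all functions. No data on fluctuations enter.

The dominant uncertainty is that of $R$, and the limits vanish once $R\le G_\uparrow$. A deeper $X_{\max}$ scale [9] would imply a heavier composition and lower both $R$ and $w$. Eqs. (5.2) and (5.3) can be re-evaluated directly for such updates.

Our bound also limits the amplification factor of ref. [9], which is the ratio of $\ln G$ to $\ln(r'/r)$ in the first interaction. For a rescaling $r'/r$ that does not decrease with energy, and under the conditions of eq. (3.10), eq. (3.9) gives

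$$\frac{\ln G}{\ln[r'(E_0)/r]}\le2+\frac{1-\beta}{\ln(1/r)}\,\ln\frac{E_0}{E_{\min}}. \tag{5.5}$$

The coefficient of the last logarithm is 0.30 for EPOS-LHC. At $E_0=10^{18.7}$ eV, an amplification of 2.8 then needs $E_{\min}\lesssim10^{17.6}$ eV. An amplification of 4.6 needs $E_{\min}\lesssim10^{15}$ eV.

## 6 Implications for LHC Measurements

Eq. (5.3) guarantees an effect in some hadron-air collision at or below the LHC energy. To predict proton-proton observables we assume, as in ref. [5], that $p(E)$ is non-decreasing and that the swap acts equally for all collision systems and rapidities. An enhancement confined to pion projectiles would escape these tests.

### 6.1 LHCf

By eq. (2.1), the electromagnetic energy fraction drops by the relative amount $p_L(r_{\rm sb}-r_{\rm SM})/(1-r_{\rm SM})$, which is $0.67\,p_L$ for EPOS-LHC. The limits $p_L\ge0.12$ and $p_L\ge0.39$ imply reductions of at least 8% and 26%. Ref. [5] found that even the larger effect is comparable to the spread of model predictions for the LHCf neutral pion spectra.

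### 6.2 LHCb and FASER

The kaon-to-pion ratio is more sensitive. If the baseline produces $q$ pions per kaon,

$$\frac{(K/\pi)'}{K/\pi}=\frac{1+(q-1)\,p_L}{1-(1-1/q)\,p_L}. \tag{6.1}$$

We use the forward value $q=6.6$ [16]. The four EPOS-LHC limits at central $R$, namely $p_L=0.06$, $0.12$, $0.24$ and $0.39$, then give enhancements by factors of at least 1.4, 1.8, 2.9 and 4.7.

Even the smallest of these shifts is about four times the precision targets of ref. [7]. If the excess is confirmed at its central value, measurements of that precision will test the strangeball model for every non-decreasing energy dependence.

It has been argued that FASER already disfavors a rising forward kaon yield [17]. Its recent electron neutrino signal is $65\pm12$ events against an expectation of $42\pm27$ [18]. Turning this into a limit on $p_L$ requires separating the kaon and charm contributions, so we claim no exclusion here.

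## 7 Conclusions

We derived an upper bound, eq. (3.5), on the muon gain from any modification of hadronic particle production. It holds for arbitrary species, spectra and energy dependence, and the Heitler-Matthews cascade attains it.

For the single-species strangeball model we obtained the exact solution, eq. (4.4). It accounts for the Conex fit of ref. [5] with parameters close to those of the event generators.

Applied to the excess measured at $10^{17.5}$ eV, these results replace parameter scans by lower limits that cover every energy dependence with an onset above 1 TeV. For the central values and a proton share of at most one half, the strangeball probability must reach 39–51% at or below the LHC energy in the single-species cascade. In the general cascade it must reach 12–16%, under the inputs stated in section 5.

These limits are necessary conditions. We have not performed a joint fit with $X_{\max}$ or with data at higher energy. Their significance is restricted by the systematic uncertainty of the muon measurement near $10^{17.5}$ eV, which is therefore the most useful quantity to improve.

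## Appendix A: Relative Muon Fluctuations

We show, within the fluctuation model of ref. [5], that data above 4 EeV hardly constrain $p$ below $E_{\rm LHC}$. With $v=\sigma(N_\mu)/\langle N_\mu\rangle$, their eq. (A.7) reads

$$\ln(1+v^2)=\tfrac12\ln[1+S(E_0)]+\int_{E_c}^{E_0}\ln\Big[1+S(E)\frac{E}{E_0}\Big]\,j(E)\,d\ln E. \tag{A.1}$$

Here $E_c$ is the critical energy and $j$ has the form given in eq. (4.6). The function $S(E)$ is the relative variance of the hadronic energy fraction, and it depends on $p$ only through its value at $E$.

The parameters in their table 3 give $0\le S\le0.27$ for every $p$, and $j\le1/\ln n_{\rm scale}\le0.254$. Since $\ln(1+z)\le z$, the part of the integral below $E_{\rm LHC}$ is at most

$$0.27\times0.254\times E_{\rm LHC}/E_0<0.0018\qquad\text{for }E_0\ge4\ {\rm EeV}. \tag{A.2}$$

For $v$ between 0.1 and 0.3, any change of $p$ below $E_{\rm LHC}$ therefore moves $v$ by less than 0.01. The standard and full-strangeball predictions differ by about 0.05 [5].

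As an example, take the gradual solution of ref. [5], in which $p$ rises linearly in $\ln E$ from 0 at $10^{13}$ eV to 1 at $10^{21}$ eV, and set it to zero up to $E_{\rm LHC}$. For nucleons above $E_{\rm LHC}$, eq. (4.4) shows that the mean muon number is multiplied by

$$\exp(-0.0396\times0.25\times\ln10^4)=0.91 .$$

This change is smaller than that caused by the 14% uncertainty of the energy scale [15], yet the truncated model has no signal at the LHC. For a general energy dependence, the requirement of a collider signal thus has to come from other data, such as those used in section 5.
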